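\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathfrak X}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rep}{\operatorname{rep}}
\renewcommand{\epsilon}{\varepsilon}

\title[Non-reversible inclusion processes]{Split condensates and
arbitrarily many metastable time-scales in non-reversible inclusion
processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inclusion process with $N$ particles on a fixed finite set
and diffusion parameter $d_N\to0$. If the underlying random walk is
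reversible and $d_N$ is small enough, the particles gather on one site,
and this condensate moves on at most three time-scales. We prove that
both properties fail without reversibility, however fast $d_N$ decays,
provided the decay is subexponential. Condensation is restored, for
every irreducible walk, when $d_N\le e^{-CN}$.

For a class of bipartite walks we show that the fractions of the mass
carried by $k$ distinguished sites follow an ordinary differential
equation in the time-scale $1/d_N$. The vector fields obtained in this
way are dense among all smooth fields tangent to the faces of the
simplex. It follows that (a) the stationary condensate may split into
$k$ piles of prescribed sizes, already on a cycle of length four when
there are two equal piles; (b) for $k\ge3$ the limits of the stationary
states are dense among all probability measures on the simplex; (c) a
walk on $2n+3$ sites may produce $n$ metastable time-scales whose ratios
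are exponentially large in $N$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The inclusion process \cite{gkr} is one of the basic models of
condensation in particle systems. On a finite set $S$ endowed with the
jump rates $r(u,v)$ of an irreducible random walk, a particle moves from
$u$ to $v$ at rate $r(u,v)(d_N+\eta_v)$, where $\eta_v$ is the number of
particles at $v$. As the total number of particles $N$ grows and
$d_N\to0$, attraction dominates diffusion. One expects all particles to
sit on a single site, which changes only at rare times. In this article
we ask whether this picture holds for an arbitrary walk $r$, and how many
time-scales are needed to describe the dynamics.

Both questions have been answered for reversible walks, whose stationary
states are explicit. Condensation occurs if $d_N\log N\to0$
\cite{grv11,bdg}. The motion of the condensate in the time-scale $1/d_N$
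was derived in \cite{grv13,bdg}. Bianchi, Dommers and Giardin\`a
\cite{bdg} found two longer scales, $N/d_N^2$ and $N^2/d_N^3$, and
conjectured that there are no others. Kim \cite{k21,k23} proved this for
sequences $d_N$ which decay sufficiently fast, but subexponentially.

Less is known without reversibility. Cao, Chleboun and Grosskinsky
\cite{ccg} examined the totally asymmetric process on a ring. Kim and Seo
\cite{ks} identified the first time-scale for a large class of
non-reversible walks. They proved condensation when the uniform measure is
invariant for $r$, and also when all the rates are positive and $d_N$
decays faster than a suitable power of $N$. These works leave open
whether such a decay forces condensation for every irreducible walk, and
whether the three reversible scales have a non-reversible counterpart.

We answer both questions in the negative, for every sequence $d_N\to0$
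such that $N^{-1}\log d_N\to0$. We prove that
\begin{itemize}
\item[(a)] the stationary state may concentrate on configurations with
several macroscopic piles, and the law of their sizes is essentially
arbitrary (Theorem \ref{mt3});
\item[(b)] the number of metastable time-scales is not bounded by any
constant independent of the walk (Theorem \ref{mt4}).
\end{itemize}
The restriction on $d_N$ cannot be dropped. By Theorem \ref{mt5}, every
irreducible walk condenses if $d_N\le e^{-CN}$, where $C$ depends on the
walk. Thus exponential decay is the right condition for condensation in
general, up to the value of the constant.

The examples share one mechanism. Some sites, called hosts, carry almost
all the mass and are not adjacent to each other. The remaining sites,
called channels, are empty most of the time, and their short excursions
carry particles from one host to another. Averaging over the excursions
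yields a differential equation for the masses of the hosts (Theorem
\ref{mt1}). The main observation is that, by a choice of the channels,
this equation can be made to approximate any smooth dynamics which
preserves the faces of the simplex (Theorem \ref{mt2}).

The exchange of particles through an almost empty site also produces the
second reversible time-scale \cite{bdg,k21}. For $d_N$ of order one,
the simultaneous macroscopic occupation of several states is known in
the physics literature as Bose selection \cite{vwke,kwkf}. We know of no
earlier example of it with $d_N$ smaller than every power of $N$. The
need for exponentially small mutation rates has been observed in
evolutionary games with stable coexistence \cite{wgwt}, and Theorem
\ref{mt2} is in the spirit of Smale's theorem on competing species
\cite{sm}.

On the technical side, we use perturbed exponential test functions, as in
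\cite{fk}. The passage from attractors to stationary states follows
Freidlin and Wentzell \cite{fw} and Bena\"{\i}m \cite{be}, and the
exponential law of the exit times is obtained by the usual renewal
argument \cite{ov}. Since the estimates must be uniform over very small
values of $d_N$, we prove all of them.

\section{The model}
\label{sec2}

Let $S$ be a finite set with at least two points, and let $r(u,v)\ge0$,
$u\ne v$, be the jump rates of an irreducible random walk on $S$. Denote
by $\Omega_N$ the set of configurations $\eta\in\mathbb Z_+^S$ with $N$
particles, and by $\eta^{u,v}$ the configuration obtained from $\eta$ by
moving one particle from $u$ to $v$. Given $0<d_N\le1$, the inclusion
process $(\eta(t):t\ge0)$ has generator
\begin{equation*}
(\LL_Nf)(\eta)\;=\;\sum_{u\ne v}r(u,v)\,\eta_u\,(d_N+\eta_v)\,
\{f(\eta^{u,v})-f(\eta)\}\;.
\end{equation*}
It is irreducible, and $\mu_N$ stands for its stationary state. We write
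$\PP_\eta$, $\EE_\eta$ for the law of the process started from $\eta$ and
the corresponding expectation, and $H_A$ for the hitting time of a set or
a point $A$.

Let $\mathcal E_N$ be the set of configurations with only one occupied
site. The process \emph{condenses} if $\mu_N(\mathcal E_N)\to1$. The
sequence $d_N$ is \emph{subexponential} if
\begin{equation}
\label{se}
\lim_{N\to\infty}d_N\;=\;0\;,\qquad
\lim_{N\to\infty}\frac1N\log d_N\;=\;0\;.
\end{equation}

\subsection*{Hosts and channels}

A \emph{network} consists of a set of hosts $X=\{1,\dots,k\}$, $k\ge2$,
a non-empty finite set of channels $Y$, and positive numbers $a_{xy}$,
$c_{xy}$, $x\in X$, $y\in Y$. It defines an irreducible walk on the
disjoint union $S=X\cup Y$ by
\begin{equation*}
r(x,y)\;=\;a_{xy}\;,\qquad r(y,x)\;=\;b_{xy}\;:=\;a_{xy}+c_{xy}\;,
\end{equation*}
all other rates being zero. We regard $a_y=(a_{xy})_{x\in X}$ and
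$c_y=(c_{xy})_{x\in X}$ as vectors of $\R^X$. We fix $\Lambda\ge1$ such
that all $a_{xy}$ and $c_{xy}$ belong to $[\Lambda^{-1},\Lambda]$, and
call $(k,|Y|,\Lambda)$ the \emph{type} of the network.

Let $\Sigma$ be the simplex of probability vectors on $S$, endowed with
the maximum norm $|\cdot|$. Set
\begin{equation*}
m(\xi)\;=\;\sum_{y\in Y}\xi_y\;,\qquad
\Delta\;=\;\{\xi\in\Sigma:m(\xi)=0\}\;,\qquad
\Omega^0_N\;=\;\{\eta\in\Omega_N:\eta/N\in\Delta\}\;.
\end{equation*}
We identify $\Delta$ with the simplex of $\R^X$, whose canonical basis is
$e_1,\dots,e_k$. The rescaled process is
\begin{equation*}
\xi_N(t)\;=\;N^{-1}\,\eta(t/d_N)\;.
\end{equation*}
Time measured in units of $1/d_N$ is called \emph{macroscopic}.

\subsection*{The drift}

Denote by $\XX$ the space of smooth maps $G:\Delta\to\R^X$ such that
$\sum_xG_x=0$ and $G_x(\rho)=0$ whenever $\rho_x=0$. These are the vector
fields tangent to all faces of $\Delta$. For $a\in\R^X$ and
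$c\in(0,\infty)^X$, define $B^{a,c}\in\XX$ by
\begin{equation}
\label{drift}
B^{a,c}_x(\rho)\;=\;\rho_x\Big(c_x\,\frac{a\cdot\rho}{c\cdot\rho}-a_x\Big)\;.
\end{equation}
The \emph{drift} of a network is $B=\sum_yB^{a_y,c_y}$, and $\varphi_t$
represents the flow of $B$ on $\Delta$.

Formula \eqref{drift} can be guessed as follows. If the hosts are frozen
at $N\rho$, the occupation of a channel is a subcritical branching
process with immigration. Its mean is close to
$d_N(a\cdot\rho)/(c\cdot\rho)$, and the mean current from the channel
into $x$ is close to $Nd_NB^{a,c}_x(\rho)$.

An \emph{attractor} is a compact invariant set $A\subset\Delta$ which
attracts uniformly one of its neighbourhoods in $\Delta$. Its basin is
open, and the compact subsets of the basin are attracted uniformly.

\smallskip\noindent{\bf Example.} Take two hosts $1$, $2$ and two
channels $y$, $y'$, so that the graph is a cycle of length four. Let all
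rates from a host to a channel be equal to $1$, and let
\begin{equation*}
r(y,1)\;=\;r(y',2)\;=\;3\;,\qquad r(y,2)\;=\;r(y',1)\;=\;2\;.
\end{equation*}
The products of the rates along the two orientations of the cycle are $4$
and $9$, so the walk is not reversible. The fraction $\rho$ of the mass
at the first host has drift
\begin{equation*}
\frac{\rho(1-\rho)(1-2\rho)}{(1+\rho)(2-\rho)}\;\cdot
\end{equation*}
Each host therefore grows when it is the smaller one. We shall see that,
under \eqref{se}, the stationary state puts $N/2+o(N)$ particles on each
host.

\section{The main results}
\label{sec3}

The first result describes the evolution in the time-scale $1/d_N$. It
requires no lower bound on $d_N$.

\begin{theorem}
\label{mt1}
Fix a network and $T,\delta>0$. There exists $c>0$, which depends only on
$T$, $\delta$ and the type of the network, such that, if $d_N\to0$,
\begin{equation*}
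\max_{\eta\in\Omega^0_N}\PP_\eta\Big[\,\sup_{t\le T}
|\xi_N(t)-\varphi_t(\eta/N)|>\delta\,\Big]\;\le\;e^{-cN}
\end{equation*}
for all $N$ large enough.
\end{theorem}

The second one states that this evolution is essentially arbitrary.

\begin{theorem}
\label{mt2}
Fix $k\ge2$, $G\in\XX$, $\ell\ge0$ and $\epsilon>0$. There exists a
network with $k$ hosts whose drift satisfies
$\|B-G\|_{C^\ell(\Delta)}<\epsilon$.
\end{theorem}

Hence every feature of a flow which survives small smooth perturbations,
such as a hyperbolic cycle or a horseshoe, occurs in the macroscopic
dynamics of some inclusion process.

\subsection*{Stationary states}

Denote by $\nu_N$ the law of $\eta/N$ under $\mu_N$.

\begin{theorem}
\label{mt3}
\begin{itemize}
\item[(a)] Assume that the drift of a network has an attractor $A$ whose
basin is dense in $\Delta$. For every $\delta>0$ there exists $c>0$ such
that, if $d_N\to0$ and $d_N\ge e^{-cN}$,
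\begin{equation*}
\nu_N\{\xi:\dist(\xi,A)>\delta\}\;\le\;e^{-cN}
\end{equation*}
for all $N$ large enough.

\item[(b)] Fix $k\ge2$ and a point $p$ in the interior of $\Delta$. There
exists a network with $k$ hosts and $k$ channels for which {\rm(a)}
applies with $A=\{p\}$. In particular, $\nu_N\to\delta_p$ under
\eqref{se}. For $p=(1/2,1/2)$, one may take the example of Section
\ref{sec2}.

\item[(c)] Fix $k\ge3$ and a non-empty, weakly open set $\mathcal U$ of
probability measures on $\Delta$. There exist a network with $k$ hosts
and a measure $\nu\in\mathcal U$ such that $\nu_N\to\nu$ under
\eqref{se}. The measure $\nu$ is the invariant probability measure of a
non-constant periodic orbit of the drift.
\end{itemize}
\end{theorem}

In case (b) condensation fails even in the weak sense, as no site carries
a fraction of the mass close to one.

\subsection*{Metastable time-scales}

Fix $n\ge1$, and let $R=1/[4(n+1)]$ and $s_j=4Rj$, $1\le j\le n$. For a
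network with two hosts, let $\zeta^j_N\in\Omega^0_N$ be the configuration
with $\lfloor s_jN\rfloor$ particles at the first host, and set
\begin{equation*}
\tau_j\;=\;\inf\{t\ge0:|\eta_1(t)/N-s_j|\ge R\}\;.
\end{equation*}

\begin{theorem}
\label{mt4}
For each $n\ge1$ there exist a network with two hosts and $2n+1$ channels
and a constant $c>0$ with the following property. Under \eqref{se}, there
are sequences $\theta^{(1)}_N,\dots,\theta^{(n)}_N$ such that
\begin{itemize}
\item[(a)] for $N$ large enough, $\theta^{(1)}_N\ge e^{cN}$ and
$\theta^{(j+1)}_N\ge e^{cN}\,\theta^{(j)}_N$, $1\le j<n$;
\item[(b)] starting from $\zeta^j_N$, the variable $\tau_j/\theta^{(j)}_N$
converges in distribution to a mean-one exponential variable.
\end{itemize}
\end{theorem}

\subsection*{Exponentially small diffusion}

The last result holds for all walks, and not only for networks.

\begin{theorem}
\label{mt5}
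For every irreducible walk $r$ there exists $C<\infty$ such that
$\mu_N(\Omega_N\setminus\mathcal E_N)\le d_N\,e^{CN}$ for all $N\ge2$
and $0<d_N\le1$.
\end{theorem}

\begin{remark}
For the example of Section \ref{sec2}, Theorems \ref{mt3} and \ref{mt5}
provide constants $0<c<C<\infty$ such that the process condenses if
$d_N\le e^{-CN}$, and does not if $d_N\to0$ and $d_N\ge e^{-cN}$. We do
not compute the critical constant, nor the sharp asymptotics of the
scales $\theta^{(j)}_N$.
\end{remark}

\section{The time-scale $1/d_N$}
\label{sec4}

This section is devoted to the proof of Theorem \ref{mt1}. In Sections
\ref{sec4}--\ref{sec7} we assume that $d_N\to0$. Unless otherwise stated,
constants depend on the network only through its type. The meaning of
``$N$ large'' may also depend on the sequence $d_N$.

The jumps caused by attraction are faster by a factor $1/d_N$ than the
motion we wish to observe, and this factor may be almost exponential in
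$N$. No positive error can be tolerated in their contribution. We thus
build test functions for which it is strictly negative.

For $\xi\in\Sigma$, let $\rho=\rho(\xi)\in\Delta$ be the point obtained by
giving the mass of the channels to the first host:
$\rho_x=\xi_x+m(\xi)\mathbf 1\{x=1\}$. Note that
$|\xi-\rho(\xi)|\le m(\xi)$. For $v\in[-1,1]^X$ and $\epsilon,K>0$, define
on $\Sigma$ the smooth function
\begin{equation}
\label{phi}
\Phi(\xi)\;=\;\sum_{x\in X}v_x\xi_x\;+\;\sum_{y\in Y}\xi_y\,g_y(\rho)
\;+\;\epsilon m\;+\;Km^2\;,\qquad
g_y(\rho)\;=\;\frac{\sum_xc_{xy}\rho_xv_x}{c_y\cdot\rho}\;\cdot
\end{equation}
Clearly, $\Phi(\xi)=v\cdot\xi$ on $\Delta$, and $|g_y|\le1$. Fix a
constant $C_0$ larger than $1+\Lambda|Y|$ and than
$1+\sup_\Delta\sum_x|B_x|$.

\begin{lemma}
\label{l1}
For every $0<\epsilon\le1$ there exist $K,\theta>0$ such that, for all
$v\in[-1,1]^X$,
\begin{equation}
\label{bd}
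v\cdot\rho+m-\epsilon\;\le\;\Phi\;\le\;K+2\;,
\end{equation}
and such that $F(\eta)=\exp\{N\theta\,\Phi(\eta/N)\}$ satisfies, for $N$
large,
\begin{equation}
\label{gen}
\frac{(\LL_NF)(\eta)}{d_NN\theta\,F(\eta)}\;\le\;
\begin{cases}
v\cdot B(\eta/N)+C_0\,\epsilon & \text{if }\eta\in\Omega^0_N\;,\\
-\,C_0 & \text{otherwise}\;.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The upper bound in \eqref{bd} is clear. Since
$\Phi\ge v\cdot\rho-2m+Km^2$, the lower bound holds if $K\ge3/\epsilon$.

Let $D_{xy}=\partial_y\Phi-\partial_x\Phi$. By \eqref{phi},
\begin{equation}
\label{D}
D_{xy}\;=\;g_y(\rho)-v_x+\epsilon+2Km+R_{xy}\;,\qquad
|R_{xy}|\;\le\;C_1m\;,
\end{equation}
where $C_1$ does not depend on $K$ or $\epsilon$. Write $\xi=\eta/N$, and
let $e$ stand for any term bounded in absolute value by
$C(K)(\theta+N^{-1})$. For $\theta\le1$, by Taylor's formula, a jump from
$x$ to $y$ multiplies $F$ by $1+\theta(D_{xy}+e)$, and a jump from $y$ to
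$x$ multiplies it by $1+\theta(-D_{xy}+e)$. As $b_{xy}-a_{xy}=c_{xy}$,
\begin{equation}
\label{split}
\frac{\LL_NF}{d_NN\theta F}\;=\;
-\,\frac N{d_N}\sum_{x,y}\xi_x\xi_y\,(c_{xy}D_{xy}+e)
\;+\;\sum_{x,y}(a_{xy}\xi_x-b_{xy}\xi_y)\,D_{xy}\;+\;e\;.
\end{equation}

We start with the first sum. By definition of $g_y$, the sum
$\sum_x\rho_xc_{xy}(g_y-v_x)$ vanishes. Hence
$\sum_x\xi_xc_{xy}(g_y-v_x)$ is bounded in absolute value by $2\Lambda m$.
It is also bounded by $2\Lambda(1-m)$, and therefore by
$4\Lambda m(1-m)$. By \eqref{D},
\begin{equation*}
\sum_x\xi_xc_{xy}D_{xy}\;\ge\;(1-m)\,
\big\{\Lambda^{-1}(\epsilon+2Km)-\Lambda(4+C_1)\,m\big\}
\;\ge\;\frac{\epsilon\,(1-m)}{\Lambda}
\end{equation*}
if $K$ is large. Fix such a value of $K$, with $K\ge3/\epsilon$ and
$2K-2-C_1\ge\Lambda(C_0+1)$. Then choose $\theta$ so small that
$|e|\le\epsilon/(2\Lambda)$ for $N$ large. The first term on the
right-hand side of \eqref{split} is at most
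$-\epsilon Nm(1-m)/(2\Lambda d_N)$. There are three cases.

If $0<m<1$, then $Nm(1-m)\ge1/2$. The first term is at most
$-\epsilon/(4\Lambda d_N)$, while the other ones are bounded. Since
$d_N\to0$, \eqref{gen} follows.

If $m=1$, the first term vanishes, and $D_{xy}\ge2K-2-C_1$. The second
term is at most $-(C_0+1)$, which again gives \eqref{gen}.

If $m=0$, the first term vanishes, and by \eqref{drift} the second one is
equal to
\begin{equation*}
\sum_{x,y}a_{xy}\,\rho_x\,(g_y(\rho)-v_x+\epsilon)\;=\;
v\cdot B(\rho)\;+\;\epsilon\sum_ya_y\cdot\rho\;.
\end{equation*}
As $\sum_ya_y\cdot\rho\le\Lambda|Y|\le C_0-1$ and $|e|\le\epsilon$, the
lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
Fix $0<\epsilon\le1$, and write $\rho(t)$, $m(t)$ for $\rho(\xi_N(t))$,
$m(\xi_N(t))$. By the choice of $C_0$, the right-hand side of \eqref{gen}
is at most $v\cdot B(\rho)+C_0\epsilon$ in both cases. Hence
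\begin{equation*}
\exp\Big\{N\theta\Big[\Phi(\xi_N(t))-\Phi(\xi_N(0))
-\int_0^t\big\{v\cdot B(\rho(s))+C_0\epsilon\big\}\,ds\Big]\Big\}
\end{equation*}
is a positive supermartingale which starts at $1$. By the maximal
inequality, the expression in square brackets remains below $\epsilon$
with probability at least $1-e^{-N\theta\epsilon}$. Apply this bound with
$v=\pm e_x$, $x\in X$, and use \eqref{bd} and the assumption
$\eta\in\Omega^0_N$. With probability at least
$1-2ke^{-N\theta\epsilon}$,
\begin{equation*}
\Big|\rho(t)-\rho(0)-\int_0^tB(\rho(s))\,ds\Big|\;+\;m(t)
\;\le\;(2+C_0T)\,\epsilon\quad\text{for all }t\le T\;.
\end{equation*}
The Lipschitz constant of $B$ is bounded in terms of the type. Since
$|\xi_N(t)-\rho(t)|\le m(t)$, the theorem follows from Gronwall's
inequality if $\epsilon$ is small enough.
\end{proof}

To iterate Theorem \ref{mt1}, we need the process to come back to
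$\Omega^0_N$.

\begin{lemma}
\label{l2}
There exist $t_0,c>0$ such that
$\PP_\eta[H_{\Omega^0_N}>t_0/d_N]\le e^{-cN}$ for $N$ large and all
$\eta\in\Omega_N$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l1} with $v=0$ and $\epsilon=1$. In this case
$1\le F\le e^{N\theta(K+2)}$, and $e^{d_NN\theta t}F(\eta(t))$, stopped at
$H_{\Omega^0_N}$, is a supermartingale. The probability is therefore at
most $e^{N\theta(K+2-t_0)}$. Take $t_0=K+3$.
\end{proof}

Theorem \ref{mt1}, together with Lemma \ref{l2} applied at the
macroscopic time $T$, yields the next result.

\begin{corollary}
\label{c3}
Fix $T,\delta>0$, and let $\sigma$ be the first time $t\ge T$ at which
$\xi_N(t)\in\Delta$. There exists $c>0$ such that, for $N$ large and all
$\eta\in\Omega^0_N$, with probability at least $1-e^{-cN}$,
\begin{equation*}
\sigma\le T+t_0\quad\text{and}\quad
|\xi_N(t)-\varphi_t(\eta/N)|\le\delta\;\text{ for all }t\le2T+t_0\;.
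\end{equation*}
\end{corollary}

\section{Proof of Theorem \ref{mt2}}
\label{sec5}

For $F:\Delta\to\R^X$, denote by $\rep(F)$ the replicator field
\begin{equation*}
\rep(F)_x(\rho)\;=\;\rho_x\,\{F_x(\rho)-\rho\cdot F(\rho)\}\;.
\end{equation*}
The map $\rep$ is linear and commutes with the multiplication by scalar
functions. Every $G\in\XX$ is a replicator field. Indeed, fix $u\ne x$.
As $G_x$ vanishes at the point $\rho+\rho_x(e_u-e_x)$,
\begin{equation}
\label{had}
\frac{G_x(\rho)}{\rho_x}\;=\;\int_0^1(\partial_x-\partial_u)G_x
\big(\rho+s\rho_x(e_u-e_x)\big)\,ds\;.
\end{equation}
Hence $F_x=G_x/\rho_x$ is smooth on $\Delta$. It satisfies
$\rho\cdot F=0$, so that $G=\rep(F)$. Since polynomials are dense in
$C^\ell(\Delta)$, it is enough to approximate $\rep(F)$ for polynomial $F$.

Let $\mathcal V$ be the set of drifts of networks with $k$ hosts. It is
closed under addition, because the channels of two networks can be put
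together. By \eqref{drift}, $B^{a,c}$ is linear in $a$, and $B^{c,c}=0$.
For any $a\in\R^X$ we thus have $B^{a,c}=B^{a+Mc,c}$, and $a+Mc$ has
positive entries if $M$ is large. Therefore $\mathcal V$ is a vector
space, spanned by the fields $B^{a,c}$. Denote by
$\overline{\mathcal V}$ its closure in $C^\ell(\Delta)$.

Fix $u\in X$ and $v\in\R^X$, and let $\mathbf 1=(1,\dots,1)$. For $t$
small,
\begin{equation*}
B^{e_u,\mathbf 1+tv}(\rho)-B^{e_u,\mathbf 1}(\rho)\;=\;
\frac{t\,\rho_u}{1+t\,v\cdot\rho}\;\rep(v)(\rho)\;.
\end{equation*}
This is an analytic function of $t$ with values in
$\overline{\mathcal V}$. Its Taylor coefficients at $t=0$, equal up to
a sign to $\rho_u(v\cdot\rho)^i\rep(v)$, $i\ge0$, thus belong to
$\overline{\mathcal V}$. In other words,
\begin{equation}
\label{grad}
\rho_u\,\rep(\nabla P)\;\in\;\overline{\mathcal V}
\end{equation}
for $P(\rho)=(v\cdot\rho)^{i+1}$. The powers of linear forms and the
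constants span all polynomials, so \eqref{grad} holds for every
polynomial $P$. Summing over $u$ gives that
$\rep(\nabla P)\in\overline{\mathcal V}$ as well.

Finally, for a polynomial map $F$, Leibniz's rule gives
\begin{equation*}
\rep(F)\;=\;\rep\big(\nabla(\rho\cdot F)\big)
\;-\;\sum_{u\in X}\rho_u\,\rep(\nabla F_u)\;.
\end{equation*}
All terms on the right-hand side belong to $\overline{\mathcal V}$, which
completes the proof. \qed

\section{Longer time-scales}
\label{sec6}

We now prove Theorem \ref{mt3}. The argument compares two costs. Leaving
an attractor is exponentially unlikely, whereas a small displacement of
the mass has a small exponential cost. For $A\subset\Delta$, let
$A^\delta=\{\rho\in\Delta:\dist(\rho,A)\le\delta\}$.

\begin{lemma}
\label{l4}
Fix $\delta>0$, $T\ge1$ and a compact set $A\subset\Delta$ such that
$\varphi_t(A^\delta)\subset A^{\delta/2}$ for all $t\ge T$. There exists
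$c>0$, which depends only on $\delta$, $T$ and the type, such that for $N$
large and all $\eta\in\Omega^0_N$ with $\eta/N\in A^\delta$,
\begin{equation*}
\PP_\eta\big[\,\dist(\xi_N(t),A)\le\delta\text{ for all }
T\le t\le e^{cN}\,\big]\;\ge\;1-e^{-cN}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Apply Corollary \ref{c3} with precision $\delta/2$, and let $c_1$ be the
exponent it provides. Outside an event of probability $e^{-c_1N}$, the
process is within distance $\delta$ of $A$ in the interval
$[T,\sigma+T]$, and $\xi_N(\sigma)\in A^\delta$. By the strong Markov
property, the argument can be repeated from time $\sigma$. The
successive intervals are contiguous, and each step lasts at least one
unit of time. A union bound over $\lceil e^{cN}\rceil$ steps proves the
lemma with $c=c_1/3$.
\end{proof}

In the next estimate it is important that $d_N$ appears only to a bounded
power.

\begin{lemma}
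\label{l5}
There exists a non-decreasing function $\omega$, which depends only on
the type and vanishes at $0+$, such that
\begin{equation*}
\PP_\eta\big[\,H_\zeta\le4\Lambda/d_N\,\big]\;\ge\;
\frac12\,\Big(\frac{d_N}N\Big)^k\,e^{-\omega(\beta)N}
\end{equation*}
for all $\beta>0$ and all $\eta,\zeta\in\Omega^0_N$ such that
$|\eta-\zeta|\le\beta N$.
\end{lemma}

\begin{proof}
Assume that $\eta\ne\zeta$, and fix a channel $y$. Move particles one at a
time, through $y$, from the hosts at which $\eta$ exceeds $\zeta$ to
those at which $\zeta$ exceeds $\eta$. Let $L\le\min\{1,k\beta\}N$ be the
number of particles moved, and let $L_x=|\eta_x-\zeta_x|$.

Denote by $\eta'$ the current configuration. When the channels are empty,
the total jump rate is at most $Cd_NN$, so the next jump is from $x$ to
$y$ with probability at least $c_0\eta'_x/N$. When the channels contain
one particle, located at $y$, the total rate is at most $CN$, so the next
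jump is from $y$ to $z$ with probability at least $c_0(d_N+\eta'_z)/N$.
Here $0<c_0\le1$ depends only on the type.

Along the path, the product of the factors $\eta'_x$ attached to a source
$x$ is at least $L_x!$. The product of the factors $d_N+\eta'_z$ attached
to a target $z$ is at least $d_N(L_z-1)!\ge(d_N/N)L_z!$. Over the
sources, and also over the targets,
$\prod L_x!\ge L!/k^L\ge(L/ek)^L$. The jump chain thus follows the path
with probability at least
\begin{equation*}
\Big(\frac{d_N}N\Big)^k\Big(\frac{c_0L}{ekN}\Big)^{2L}\;\ge\;
\Big(\frac{d_N}N\Big)^ke^{-\omega(\beta)N}\;,\qquad
\omega(\beta)\;:=\;\sup_{0<u\le k\beta}2u\log\frac{ek}{c_0u}\;\cdot
\end{equation*}
Every configuration has total jump rate at least $d_NN/\Lambda$. Given
the path, its mean duration is at most $2\Lambda/d_N$. It remains to apply
Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt3}.(a)]
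We may assume that $\delta$ is so small that $A^\delta$ is contained in
the basin of $A$. The hypothesis of Lemma \ref{l4} then holds for some
$T$. Denote by $c_1$ the exponent given by that lemma, and choose $\beta$
such that $\omega(\beta)\le c_1/4$.

As the basin is open and dense, it contains a compact set $\mathcal K$
with the following property. For $N$ large, every $\eta\in\Omega^0_N$ is
within distance $\beta N$ of some $\zeta\in\Omega^0_N$ such that
$\zeta/N\in\mathcal K$. Choose $T'$ such that
$\varphi_t(\mathcal K)\subset A^{\delta/2}$ for $t\ge T'$.

Start from any configuration and apply, in this order, Lemma \ref{l2},
Lemma \ref{l5} and Corollary \ref{c3}. There is $T''<\infty$ such that
$\xi_N$ hits $A^\delta$ before time $T''$ with probability at least
\begin{equation*}
p_N\;=\;\frac18\,(d_N/N)^k\,e^{-c_1N/4}\;.
\end{equation*}
By the Markov property, it does so before time $T''\lceil N/p_N\rceil$
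with probability at least $1-e^{-N}$. If $d_N\ge e^{-c_1N/4k}$, this time
is smaller than $e^{c_1N}-T$ for $N$ large. By Lemma \ref{l4},
\begin{equation*}
\PP_\eta\big[\,\dist(\xi_N(e^{c_1N}),A)>\delta\,\big]\;\le\;
e^{-N}+e^{-c_1N}\quad\text{for all }\eta\in\Omega_N\;.
\end{equation*}
Integrate this inequality with respect to $\mu_N$ to conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt3}.(b)]
Let $Y=\{y_1,\dots,y_k\}$, fix $\kappa>0$, and set
\begin{equation*}
a_{y_u}\;=\;\kappa\,(1+p_u)\,\mathbf 1\;,\qquad
c_{y_u}\;=\;\mathbf 1+e_u\;,\qquad u\in X\;.
\end{equation*}
The example of Section \ref{sec2} corresponds to $p=(1/2,1/2)$ and
$\kappa=2/3$. By \eqref{drift}, $B=\rep(F)$, where
$F_x=\kappa(1+p_x)/(1+\rho_x)$. Along an orbit in the interior of
$\Delta$,
\begin{equation*}
\frac d{dt}\sum_xp_x\log\frac{p_x}{\rho_x}\;=\;
-\sum_x(p_x-\rho_x)(F_x-\kappa)\;=\;
-\,\kappa\sum_x\frac{(p_x-\rho_x)^2}{1+\rho_x}\;\cdot
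\end{equation*}
The relative entropy on the left-hand side diverges at the boundary.
Hence $\{p\}$ is an attractor whose basin is the interior of $\Delta$.
\end{proof}

\subsection*{Periodic orbits}

Call a field $G\in\XX$ \emph{good} if it has a hyperbolic attracting
periodic orbit $\Gamma$ in the interior of $\Delta$ and if, for all fields
of $\XX$ which are $C^1$-close to $G$, the continuation of $\Gamma$ has a
dense basin. We refer to \cite{pm} for the stable manifold theorem and for
the persistence of hyperbolic equilibria and periodic orbits under $C^1$
perturbations.

\begin{lemma}
\label{l6}
Assume that $k\ge3$. The invariant probability measures of the orbits
$\Gamma$ of good fields are dense in the space of probability measures on
$\Delta$.
\end{lemma}

\begin{proof}
We first construct one good field. Let $p$ be the barycentre of $\Delta$,
$u=\rho-p$, and let $\|\cdot\|$ be the Euclidean norm. Set
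$G^0=\rep(-\rho)$. The derivative of $V=-\sum_x\log\rho_x$ along $G^0$ is
$-k\|u\|^2$, and $G^0=-u/k+O(\|u\|^2)$. Fix $0<\epsilon<1/4$ such that the
ball $\|u\|\le4\epsilon$ lies in the interior of $\Delta$ and
$G^0\cdot u<0$ for $0<\|u\|\le4\epsilon$.

In orthonormal coordinates $u=(z,w)\in\mathbb C\times\R^{k-3}$, let $G^1$
be the field
\begin{equation*}
\dot z\;=\;(i+\epsilon^2-|z|^2)\,z\;,\qquad\dot w\;=\;-w\;.
\end{equation*}
It satisfies $G^1\cdot u<0$ for $\|u\|\ge2\epsilon$. Let $G$ be equal to
$G^1$ for $\|u\|\le2\epsilon$, to $G^0$ for $\|u\|\ge4\epsilon$, and to a
smooth convex combination of the two in between.

Consider $\widetilde G\in\XX$ which is $C^1$-close to $G$. The derivative
of $V$ along $\widetilde G$ is $-\sum_x\widetilde G_x/\rho_x$. By
\eqref{had}, it is bounded above by a negative constant on
$\{\|u\|\ge4\epsilon\}$. Since $V\ge0$, every interior orbit enters the
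ball $\|u\|\le4\epsilon$. It then enters the ball $\|u\|\le2\epsilon$ and
stays there.

In this ball, $G$ has a hyperbolic attracting cycle
$\Gamma=\{|z|=\epsilon,\,w=0\}$, and a hyperbolic equilibrium at the
origin whose stable manifold has codimension two. Away from these two
sets, $W=(|z|^2-\epsilon^2)^2+\|w\|^2$ has a negative derivative along
$G$. Fix a neighbourhood $U'$ of $\Gamma$ contained in the basin of the
continued cycle. Fix a neighbourhood $U$ of the origin such that any
orbit which eventually remains in $U$ converges to the continued
equilibrium. Both can be chosen independently of $\widetilde G$.

Let $U_0\subset U$ be a much smaller neighbourhood of the origin. If
$\widetilde G$ is close enough to $G$, then $W$ decreases at a uniform
rate outside $U_0\cup U'$. An orbit which avoids $U'$ must thus visit
$U_0$ at arbitrarily large times. It cannot leave $U$ between two visits,
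as $W$ would drop by more than its oscillation on $U_0$. Hence it lies on
the stable manifold of the equilibrium, which has measure zero. This
proves that $G$ is good.

Goodness is preserved if the field is multiplied by a positive smooth
function, or transported by a diffeomorphism of $\Delta$ which is the
identity near the boundary. Indeed, these operations are homeomorphisms
of $\XX$, for the $C^1$ topology, which map orbits to orbits. As the
interior of $\Delta$ is connected and has dimension at least two, such a
diffeomorphism can send $\Gamma$ through any given finite set of interior
points. By a time change, the invariant measure of the orbit can then be
given any smooth positive density. We may thus approximate every finitely
supported probability measure on the interior of $\Delta$, and these
measures are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt3}.(c)]
The invariant measure of a hyperbolic cycle depends continuously on the
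field. By Lemma \ref{l6} and Theorem \ref{mt2}, there exists a network
whose drift has an attracting cycle $\Gamma$ with dense basin and
invariant measure $\nu\in\mathcal U$. By part (a), all limit points of
$\nu_N$ are supported on $\Gamma$.

We claim that $\mu_N(\Omega^0_N)\to1$. Applying the generator to
$\sum_y\eta_y$ gives
\begin{equation*}
\sum_{x,y}c_{xy}\,E_{\mu_N}[\eta_x\eta_y]\;=\;
d_N\sum_{x,y}E_{\mu_N}[a_{xy}\eta_x-b_{xy}\eta_y]\;\le\;C\,d_NN\;.
\end{equation*}
Since $\sum_{x,y}\eta_x\eta_y\ge N-1$ if $0<m<1$, this event has
probability at most $C'd_N$. The event $m=1$ is negligible by part (a),
and the claim follows.

By the claim and Theorem \ref{mt1}, every limit point of $\nu_N$ is
invariant under $\varphi_t$. The only invariant probability measure on
$\Gamma$ is $\nu$.
\end{proof}

\section{Proof of Theorem \ref{mt4}}
\label{sec7}

In this section $k=2$, and a point of $\Delta$ is identified with its
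first coordinate $\rho\in[0,1]$. Condition \eqref{se} is in force.

\subsection*{The network}

Let $Y=\{1,\dots,2n+1\}$ be a set of labels, distinct from the hosts, and
take $c_y=(1+y,1)$ and $a_y=((1+y)M-\gamma_y,M)$. By \eqref{drift}, the
drift of $\rho$ is
\begin{equation*}
B(\rho)\;=\;\rho(1-\rho)\sum_{y\in Y}\frac{\gamma_y}{1+y\rho}\;\cdot
\end{equation*}
Fix $\delta_1,\dots,\delta_n\in(0,R/3]$. By partial fractions, the
numbers $\gamma_y$ can be chosen so that
\begin{equation}
\label{poly}
B(\rho)\;=\;\frac{\rho(1-\rho)}{\prod_y(1+y\rho)}\;
\prod_{j=1}^n(\rho-s_j)(\rho-s_j-\delta_j)\;.
\end{equation}
They are bounded uniformly in the parameters $\delta_j$. For a suitable
$M$, all these networks therefore have the same type, and Lemma \ref{l5}
holds for all of them with the same function $\omega$.

The point $s_j$ is a stable equilibrium, and $s_j+\delta_j$ an unstable
one. On $(0,1)$, the drift is positive outside the intervals
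$[s_j,s_j+\delta_j]$. Define $\theta^{(j)}_N$ by
\begin{equation*}
\PP_{\zeta^j_N}\big[\,\tau_j>\theta^{(j)}_N\,\big]\;=\;e^{-1}\;.
\end{equation*}
We fix $j$ and write $s$, $\delta$, $\zeta$, $\tau$, $\theta_N$ for $s_j$,
$\delta_j$, $\zeta^j_N$, $\tau_j$, $\theta^{(j)}_N$.

\subsection*{Bounds on the exit time}

By \eqref{poly}, on the interval $|\rho-s|\le\delta/2$ we have
$B(\rho)=-(\rho-s)q(\rho)$, where $q$ is bounded below by a positive
constant $q_0$ which depends only on $n$ and $\delta$. On this interval,
$|\varphi_t(\rho)-s|\le e^{-q_0t}|\rho-s|$. Apply Lemma \ref{l4} to
$A=\{s\}$, with $\delta/2$ in place of $\delta$, and Theorem \ref{mt1} to
the initial time interval. We obtain $c(\delta)>0$, which does not depend
on the parameters $\delta_i$, $i\ne j$, such that
\begin{equation}
\label{low}
\lim_{N\to\infty}\PP_\zeta\big[\,\tau\le e^{c(\delta)N}\,\big]\;=\;0\;.
\end{equation}

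The opposite bound relies on the following recurrence property.

\begin{lemma}
\label{l7}
For every $\gamma>0$ there exists $T<\infty$ such that, for $N$ large and
all $\eta\in\Omega_N$,
\begin{equation*}
\PP_\eta\big[\,H_\zeta\wedge\tau\le T/d_N\,\big]\;\ge\;e^{-\gamma N}\;,
\qquad
\PP_\eta\big[\,\tau\le T/d_N\,\big]\;\ge\;
e^{-[\omega(3\delta)+2\gamma]N}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $\beta<\delta/4$ such that $2\omega(3\beta)<\gamma$, and let
\begin{equation*}
\mathcal K_-\;=\;[s-R,s+\delta-\beta]\;,\qquad
\mathcal K_+\;=\;[s+\delta+\beta,s+R]\;.
\end{equation*}
There exists $T'$ such that, for $t\ge T'$, $\varphi_t(\mathcal K_-)$ is
within distance $\beta/2$ of $s$, and $\varphi_t(\mathcal K_+)$ lies to
the right of $s+2R$.

We proceed in four steps, each of bounded macroscopic duration, and stop
if $\tau$ occurs. By Lemma \ref{l2}, the process reaches $\Omega^0_N$
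with probability at least $1/2$. By Lemma \ref{l5}, we may then move it,
by a distance at most $3\beta$, into $\mathcal K_-\cup\mathcal K_+$. By
Corollary \ref{c3}, with probability at least $1/2$, either $\tau$ occurs
or the process reaches a point of $\Delta$ within distance $\beta$ of
$s$. Finally, Lemma \ref{l5} brings it to $\zeta$. The four steps succeed
with probability at least
$(1/16)(d_N/N)^4e^{-2\omega(3\beta)N}$. By \eqref{se}, this exceeds
$e^{-\gamma N}$ for $N$ large.

To prove the second estimate, continue from $\zeta$. By Lemma \ref{l5},
the process reaches a point of $\mathcal K_+$ close to $s+2\delta$ with
probability at least $(1/2)(d_N/N)^2e^{-\omega(3\delta)N}$. From there,
by Theorem \ref{mt1}, $\tau$ occurs in bounded macroscopic time with
probability at least $1/2$. Use \eqref{se} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt4}]
By \eqref{low}, the second estimate of Lemma \ref{l7}, the Markov
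property and \eqref{se},
\begin{equation*}
c(\delta_j)\;\le\;\liminf_{N\to\infty}\frac1N\log\theta^{(j)}_N\;\le\;
\limsup_{N\to\infty}\frac1N\log\theta^{(j)}_N\;\le\;\omega(3\delta_j)\;.
\end{equation*}
Both bounds are independent of the parameters $\delta_i$, $i\ne j$. Set
$\delta_n=R/3$, and choose successively $\delta_{n-1},\dots,\delta_1$ so
that $\omega(3\delta_j)<c(\delta_{j+1})$. This proves (a).

We turn to (b). Let $T_N=e^{c(\delta)N/2}$. By \eqref{low}, and by the
first estimate of Lemma \ref{l7} with $\gamma=c(\delta)/4$,
\begin{equation}
\label{rec}
\PP_\zeta[\tau\le2T_N]\to0\;,\qquad
\max_{\eta\in\Omega_N}\PP_\eta[H_\zeta\wedge\tau>T_N]\to0\;.
\end{equation}
Let $g_N(t)=\PP_\zeta[\tau>t]$, $t\in\R$. We claim that
\begin{equation}
\label{flat}
\sup_t\,\{g_N(t)-g_N(t+T_N)\}\;\to\;0\;.
\end{equation}
For $t\le T_N$ this follows from the first limit in \eqref{rec}. For
$t>T_N$, apply the second limit at time $t-T_N$. Up to an event of
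vanishing probability, on $\{\tau>t\}$ the process visits $\zeta$ in the
interval $[t-T_N,t]$. By the first limit, it is unlikely to exit in the
$2T_N$ units of time which follow the first such visit. This proves
\eqref{flat}.

By \eqref{rec} and \eqref{flat}, on $\{\tau>t\}$ the process returns to
$\zeta$ before $\tau$ and before time $t+T_N$, up to an event whose
probability vanishes uniformly in $t$. By the strong Markov property and
\eqref{flat},
\begin{equation*}
\sup_{t,t'\ge0}\,\big|\,g_N(t+t')-g_N(t)\,g_N(t')\,\big|\;\to\;0\;.
\end{equation*}
Since $g_N(\theta_N)=e^{-1}$, it follows that $g_N(t\theta_N)\to e^{-t}$
for all rational $t>0$. By monotonicity, the same holds for all $t>0$.
\end{proof}

\section{Proof of Theorem \ref{mt5}}
\label{sec8}

Here $r$ is an arbitrary irreducible walk. The constants $c$, $C$ depend
only on $r$ and may change from line to line. Let
$h(\eta)=\EE_\eta[H_{\mathcal E_N}]$.

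Call a pair $(u,v)$ \emph{active} if both sites are occupied and
$r(u,v)>0$. Suppose that $(u,v)$ is active and that $\eta_u=L$. The total
jump rate never exceeds $CN^2$. Hence the next $L$ jumps all go from $u$
to $v$ with probability at least
\begin{equation}
\label{merge}
c^L\,\Big(\frac{L!}{N^L}\Big)^2\;\ge\;e^{-CN}\;,
\end{equation}
because $N^L/L!\le e^N$.

\begin{lemma}
\label{l8}
For all $\eta\in\Omega_N$, $h(\eta)\le e^{CN}/d_N$.
\end{lemma}

\begin{proof}
Fix $\eta\notin\mathcal E_N$. If there is an active pair, the event in
\eqref{merge} lowers the number of occupied sites.

If there is none, the total jump rate is at most $Cd_NN$. Consider a
directed path of minimal length among those which join two distinct
occupied sites. Let $u$, $v$ be its first two vertices, so that $v$ is
empty. With probability at least $c/N$, the next jump is from $u$ to $v$.
By \eqref{merge}, with probability at least $e^{-CN}$, the remaining
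particles of $u$ follow. This leaves the number of occupied sites
unchanged and lowers the minimal length.

After at most $|S|^2$ such operations the process is in $\mathcal E_N$.
From any configuration, the jump chain thus reaches $\mathcal E_N$ within
$CN$ steps with probability at least $e^{-CN}$. The lemma follows because
all holding times have mean at most $C/d_N$.
\end{proof}

\begin{lemma}
\label{l9}
If exactly two sites $u$, $v$ are occupied in $\eta$ and $r(u,v)>0$, then
$h(\eta)\le e^{CN}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time at which the process enters $\mathcal E_N$
or a particle jumps to a third site. Before $\sigma$, the pair $(u,v)$ is
active, and the total jump rate is at least $r(u,v)$. By \eqref{merge},
$\EE_\eta[\sigma]\le e^{CN}$. Jumps to a third site occur at rate at most
$Cd_NN$, so the probability that $\sigma$ is such a jump is at most
$Cd_NN\,\EE_\eta[\sigma]$. By Lemma \ref{l8},
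\begin{equation*}
h(\eta)\;\le\;\EE_\eta[\sigma]\,
\big\{1+Cd_NN\,e^{CN}/d_N\big\}\;\le\;e^{CN}\;.
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt5}]
The function $h$ vanishes on $\mathcal E_N$, and $\LL_Nh=-1$ on the
complement. Since $\LL_Nh$ has mean zero with respect to $\mu_N$,
\begin{equation*}
\mu_N(\Omega_N\setminus\mathcal E_N)\;=\;
\sum_{\eta\in\mathcal E_N}\mu_N(\eta)\,(\LL_Nh)(\eta)\;.
\end{equation*}
A configuration of $\mathcal E_N$ has total jump rate at most $Cd_NN$,
and each of its jumps leads to a configuration covered by Lemma \ref{l9}.
The right-hand side is therefore at most $Cd_NNe^{CN}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{be} M. Bena\"{\i}m: Recursive algorithms, urn processes and
chaining number of chain recurrent sets. Ergodic Theory Dynam. Systems
{\bf 18}, 53--87 (1998).

\bibitem{bdg} A. Bianchi, S. Dommers, C. Giardin\`a: Metastability in the
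reversible inclusion process. Electron. J. Probab. {\bf 22} (2017).

\bibitem{ccg} J. Cao, P. Chleboun, S. Grosskinsky: Dynamics of
condensation in the totally asymmetric inclusion process. J. Stat. Phys.
{\bf 155}, 523--543 (2014).

\bibitem{fk} J. Feng, T. G. Kurtz: \emph{Large deviations for stochastic
processes}. American Mathematical Society, 2006.

\bibitem{fw} M. I. Freidlin, A. D. Wentzell: \emph{Random perturbations of
dynamical systems}. Second edition, Springer, 1998.

\bibitem{gkr} C. Giardin\`a, J. Kurchan, F. Redig: Duality and exact
correlations for a model of heat conduction. J. Math. Phys. {\bf 48},
033301 (2007).

\bibitem{grv11} S. Grosskinsky, F. Redig, K. Vafayi: Condensation in the
inclusion process and related models. J. Stat. Phys. {\bf 142}, 952--974
(2011).

\bibitem{grv13} S. Grosskinsky, F. Redig, K. Vafayi: Dynamics of
condensation in the symmetric inclusion process. Electron. J. Probab.
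{\bf 18} (2013).

\bibitem{k21} S. Kim: Second time scale of the metastability of reversible
inclusion processes. Probab. Theory Related Fields {\bf 180}, 1135--1187
(2021).

\bibitem{k23} S. Kim: Hierarchical structure of metastability in the
reversible inclusion process: third time scale and complete
characterization. arXiv preprint (2023).

\bibitem{ks} S. Kim, I. Seo: Condensation and metastable behavior of
non-reversible inclusion processes. Comm. Math. Phys. {\bf 382},
1343--1401 (2021).

\bibitem{kwkf} J. Knebel, M. F. Weber, T. Kr\"uger, E. Frey: Evolutionary
games of condensates in coupled birth--death processes. Nature Commun.
{\bf 6}, 6977 (2015).

\bibitem{ov} E. Olivieri, M. E. Vares: \emph{Large deviations and
metastability}. Cambridge University Press, 2005.

\bibitem{pm} J. Palis, W. de Melo: \emph{Geometric theory of dynamical
systems}. Springer, 1982.

\bibitem{sm} S. Smale: On the differential equations of species in
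competition. J. Math. Biol. {\bf 3}, 5--7 (1976).

\bibitem{vwke} D. Vorberg, W. Wustmann, R. Ketzmerick, A. Eckardt:
Generalized Bose--Einstein condensation into multiple states in
driven-dissipative systems. Phys. Rev. Lett. {\bf 111}, 240405 (2013).

\bibitem{wgwt} B. Wu, C. S. Gokhale, L. Wang, A. Traulsen: How small are
small mutation rates? J. Math. Biol. {\bf 64}, 803--827 (2012).

\end{thebibliography}

\end{document}
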